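\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Prime factors of continued fraction denominators]{Prime factors of continued fraction denominators: positive entropy and the sifted scaling spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the prime factors of the continued fraction denominators $q_n(x)$ on fractal sets. For every ergodic measure of the Gauss map with positive entropy and finite Lyapunov exponent, and every $\theta<1$, we prove that almost surely the prime factors of $q_1,\dots,q_N$ below $\exp(N^\theta)$ obey the Erd\H{o}s--Kac law. No mixing hypothesis is needed. We also determine the arithmetic-geometric scaling spectrum of the numbers whose denominators survive a sieve: it is the linear function $\alpha/2$. The numbers whose denominators have a bounded number of prime factors form a set of Hausdorff dimension exactly $1/2$, and the badly approximable ones among them form a set of dimension zero.
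\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $T(x):=1/x-\lfloor 1/x\rfloor$ be the Gauss map on $\I:=(0,1)\setminus\mathbb{Q}$. The digits $a_n=a_n(x)$ of $x\in\I$ determine the denominators $q_n=q_n(x)$ of its convergents through $q_n=a_nq_{n-1}+q_{n-2}$, $q_{-1}=0$, $q_0=1$, and we have
\begin{equation}\label{eq:basic}
\prod_{i=1}^n a_i\le q_n\le 2^n\prod_{i=1}^n a_i .
\end{equation}
To compare the arithmetic and the geometric side of the expansion, Jaerisch and Kesseb\"ohmer \cite{JK} introduced the level sets and the spectrum
\[
\F_\alpha:=\Big\{x\in\I:\lim_{n\to\infty}\frac{\log (a_1\cdots a_n)}{\log q_n}=\alpha\Big\},\qquad f(\alpha):=\dim_H\F_\alpha .
\]
They showed that $f$ is continuous and strictly concave on $[0,1]$, with $f(0)=0$ and $f(1)=1/2$.

In their analysis $q_n$ enters through its size. We ask what can be said about its factorisation, on these level sets and on much more general fractals. Let $\omega(q)$ be the number of primes dividing $q$, and $\omega(q,y)$ the number of those not exceeding $y$. Fix $\theta\in(0,1)$ and a sequence $y_N\to\infty$ with $\log y_N\le N^\theta$. With $\Phi$ denoting the standard normal distribution function, put
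\[
\Delta_N(x):=\sup_{u\in\R}\Big|\frac1N\#\Big\{1\le n\le N:\frac{\omega(q_n,y_N)-\log\log y_N}{\sqrt{\log\log y_N}}\le u\Big\}-\Phi(u)\Big|
\]
for large $N$. Thus $\Delta_N(x)\to0$ means that the denominators of $x$ follow the law which Erd\H{o}s and Kac \cite{EKac} found for random integers.

To describe the opposite extreme, call a set $S\subset\N$ \emph{sifted} if for every $\eps>0$ there is a square-free $Q$ such that all but finitely many elements of $S$ lie in a union of at most $\eps Q$ residue classes modulo $Q$. We set
\[
\mathcal S:=\{x\in\I:\{q_n(x):n\in\N\}\text{ is sifted}\},\qquad
\mathcal A:=\{x\in\I:\sup_n\omega(q_n(x))<\infty\},
\]
and write $\mathcal B$ for the set of badly approximable numbers. Three elementary facts, proved in Subsection \ref{sub:facts}, will be needed.

\begin{fact}\label{fact1}
If $x\in\F_\alpha$ and $\alpha<1$, then $\log q_n\le n/(1-\alpha)$ for all large $n$.
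\end{fact}

\begin{fact}\label{fact2}
The set of $x$ for which $n^{-1}\log q_n$ is unbounded has Hausdorff dimension at most $1/2$.
\end{fact}

\begin{fact}\label{fact3}
For each $k$ the set $\{q:\omega(q)\le k\}$ is sifted, so $\mathcal A\subset\mathcal S$. The squares and the sums of two coprime squares also form sifted sets.
\end{fact}

Our first main result says that positive entropy alone forces the Erd\H{o}s--Kac law.

\begin{thm}\label{thm:EK}
\begin{itemize}
\item[(a)] Let $\mu$ be an ergodic $T$-invariant probability measure with positive entropy and $\int\log a_1\,d\mu<\infty$. Then $\Delta_N(x)\to0$ for $\mu$-almost every $x$.
\item[(b)] For all $\alpha\in(0,1)$ and $\delta>0$ we have
\[
\dim_H\{x\in\F_\alpha:\limsup_{N\to\infty}\Delta_N(x)>\delta\}<f(\alpha).
\]
\end{itemize}
\end{thm}

This contains the lower bound in the Hardy--Ramanujan theorem with its sharp constant.

\begin{cor}\label{cor:HR}
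Let $\mu$ be as in Theorem \ref{thm:EK}(a) and $\eps>0$. For $\mu$-almost every $x$ we have $\omega(q_n)\ge(1-\eps)\log\log q_n$ for all $n$ outside a set of density zero.
\end{cor}

The study of the prime factors of $q_n$ goes back to Erd\H{o}s and Mahler \cite{EM}. For Lebesgue almost every $x$, the occurrence of denominators in a given sequence was treated by Erd\H{o}s \cite{Er}, and their distribution in residue classes by Moeckel \cite{Mo} and by Jager and Liardet \cite{JL}. The affine sieve of Bourgain, Gamburd and Sarnak \cite{BGS1,BGS2} made thin sets of matrices accessible, and Erd\H{o}s--Kac theorems in that setting can be found in \cite{Dj,Ko}. These results concern balls in a group or random walks, for which one has equidistribution modulo $Q$ with a strong error term. No such estimate is available for the measures in Theorem \ref{thm:EK}(a). They may have arbitrarily small dimension and need not be mixing.

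We now turn to the sifted numbers, where the value $1/2$ appears again. Good \cite{Go} proved that $\mathcal G:=\{x:a_n(x)\to\infty\}$, a subset of $\F_1$, has dimension $1/2$. Membership of $\mathcal S$ does not force the digits to be large, but it does force them to be deterministic in the following sense. Let $\Omega(x)$ be the set of those $x'\in\I$ all of whose initial words of digits occur infinitely often in the expansion of $x$.

\begin{prop}\label{prop:zero}
Let $x\in\mathcal S$. Every ergodic $T$-invariant probability measure on $\Omega(x)$ which integrates $\log a_1$ has entropy zero.
\end{prop}

By the variational principle, the digit sequence of every $x\in\mathcal S\cap\mathcal B$ therefore contains only $e^{o(n)}$ different words of length $n$. The same conclusion is known for counterexamples to the $p$-adic Littlewood conjecture \cite{EiK,BBEK}, where it comes from measure rigidity. For other arithmetic consequences of positive entropy see \cite{Ho,AG}. Our second main result identifies the scaling spectrum of $\mathcal S$ as the chord joining the endpoints of the graph of $f$.

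\begin{thm}\label{thm:spectrum}
For every $\alpha\in[0,1]$ we have
\[
\dim_H(\mathcal S\cap\F_\alpha)=\frac\alpha2 .
\]
Moreover,
\[
\dim_H\mathcal S=\dim_H\mathcal A=\dim_H(\mathcal A\cap\mathcal G)=\frac12\qquad\text{and}\qquad\dim_H(\mathcal S\cap\mathcal B)=0 .
\]
\end{thm}

\begin{rem}
The proofs rest on the expansion method of Bourgain and Gamburd \cite{BG}. We approximate $\mu$ by a random walk, with a loss that is exponentially small per digit, and observe that the spectral gap per digit does not deteriorate as the approximation improves. This suffices for a fixed modulus. In Theorem \ref{thm:EK}, however, the product of the primes involved can be doubly exponential in $N^\theta$, and the usual large deviation bounds for walks on expanders give nothing. The main new step is Proposition \ref{prop:cascade}, a large deviation bound which depends on the size of the individual primes and not on their product.

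Two questions remain open here. We do not control the prime factors above $\exp(N^\theta)$, so we obtain no upper bound matching Corollary \ref{cor:HR}. For the set of $x$ whose denominators are eventually prime we obtain only the upper bound $1/2$ for the dimension.
\end{rem}

\section{Expansion for the Gauss system}

\subsection{The Gauss system and congruences}

For a word $w=(w_1,\dots,w_n)\in\N^n$ let $[w]$ be the set of $x\in\I$ whose digits begin with $w$. Put
\[
M(w):=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_n&1\\1&0\end{pmatrix}
\]
and let $q(w)$ be the upper left entry of this matrix. The map $M$ is injective on $\N^n$, and we have the standard estimates
\begin{gather*}
\|M(w)\|\le2q(w),\qquad q(w)\ge2^{(n-1)/2},\qquad \tfrac12q(w)^{-2}\le\operatorname{diam}[w]\le q(w)^{-2},\\
q(w)q(w')\le q(ww')\le2q(w)q(w').
\end{gather*}
Let $u_i(w)$ be the first column of $M(w_1,\dots,w_i)$. It is a primitive vector. For $i<j$ the number $|\det(u_i(w),u_j(w))|$ is the lower left entry of $M(w_{i+1},\dots,w_j)$, so that
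\begin{equation}\label{eq:det}
1\le|\det(u_i(w),u_j(w))|\le q(w).
\end{equation}
If $T^kx\in[w]$ and $v=(q_k,q_{k-1})$, then
\begin{equation}\label{eq:cocycle}
vM(w)=(q_{k+n},q_{k+n-1}),\qquad vu_i(w)=q_{k+i}\quad(1\le i\le n).
\end{equation}

For a finite set $\mathcal P$ of primes we equip
\[
V=V_{\mathcal P}:=\prod_{p\in\mathcal P}(\mathbb F_p^2\setminus\{0\})
\]
with the uniform probability measure. Integrals and $L^s$-norms of functions on $V$ refer to this measure. Primitive integer row vectors define elements of $V$, and $\Gamma:=\SL_2(\Z)$ acts transitively on $V$ from the right. For even $r$, a probability vector $\sigma$ on $\N^r$ gives the Markov operator
\[
P\psi(v):=\sum_{w\in\N^r}\sigma(w)\psi(vM(w)),
\]
which is a contraction on each $L^s(V)$. We call $\sigma$ \emph{$\kappa$-expanding} if there is $z\in\N$ such that
\begin{equation}\label{eq:exp}
\Big\|P\psi-\int\psi\Big\|_2\le e^{-\kappa r}\|\psi\|_2
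\end{equation}
for every finite set $\mathcal P$ of primes greater than $z$ and every $\psi$ on $V_{\mathcal P}$. We write $\sigma^m$ for the product measure on $\N^{mr}$.

\subsection{Proof of facts}\label{sub:facts}

\begin{proof}[Proof of Fact \ref{fact1}]
By \eqref{eq:basic} we have $(1-\alpha+o(1))\log q_n\le n\log2$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact2}]
Let $s>1/2$ and $\eps>0$, and choose $L$ with $e^{-2\eps L}\zeta(2s)<1$. Each point of the set lies in infinitely many cylinders $[w]$ with $w\in\N^n$ and $q(w)\ge e^{Ln}$. By \eqref{eq:basic}, the sum of $q(w)^{-2(s+\eps)}$ over all such words is at most $\sum_n(e^{-2\eps L}\zeta(2s))^n<\infty$. So the dimension is at most $s+\eps$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact3}]
Let $Q$ be the product of the primes up to $y$. A random class modulo $Q$ is divisible by these primes independently, with probabilities $1/p$. Since $\sum1/p=\infty$, the probability that it is divisible by at most $k$ of them tends to zero as $y\to\infty$. For the other two sets, note that the squares occupy $(p+1)/2$ classes modulo an odd prime $p$, and that a sum of two coprime squares has no prime factor $p\equiv3\pmod4$.
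\end{proof}

\subsection{Spectral gap}

In this subsection $\ell^2$-norms on groups refer to counting measure, $\nu^{(l)}$ is a convolution power, and $\lambda$ is the regular representation of $\Gamma$. We use two published results.

\emph{Flattening} (\cite[Theorem 3]{Va}; see also \cite{BGS1} and \cite[Proposition 8]{SGV}). For each $\eps>0$ there are $\delta,C>0$ with the following property. Let $G=\SL_2(\Z/Q\Z)$, where $Q$ is square-free with sufficiently large prime factors. If a probability measure $\nu$ on $G$ satisfies $\|\nu\|_2>|G|^{-1/2+\eps}$ and
\begin{equation}\label{eq:nonconc}
\nu(gH)<[G:H]^{-\eps}\quad\text{for all $g\in G$ and all proper subgroups $H$},
\end{equation}
then $\|\nu*\nu\|_2\le C\|\nu\|_2^{1+\delta}$.

\emph{Haagerup's inequality} (\cite{Ha}, and \cite{Jo} for virtually free groups). There is $C_0\ge1$ such that $\|\lambda(\rho)\|\le C_0(1+\ell)^{C_0}\|\rho\|_2$ whenever $\rho$ is supported on elements of $\Gamma$ of word length at most $\ell$ in the generators $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

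The next proposition is the argument of \cite{BG,BGS1}, with attention to the dependence of the constants. Power savings of a similar kind appear in \cite{BGS2,Bo}.

\begin{prop}\label{prop:gap}
For every $\xi\in(0,1)$ there is $\kappa>0$ with the following property. Let $D\ge2$, and let $\rho$ be a probability measure on $\{g\in\Gamma:\|g\|\le D\}$ with $\|\lambda(\rho)\|\le D^{-\xi}$. If $Q$ is square-free and its prime factors are sufficiently large in terms of $D$ and $\xi$, then $\|\pi(\rho)\|\le D^{-\kappa}$ for every non-trivial irreducible unitary representation $\pi$ of $G=\SL_2(\Z/Q\Z)$.
\end{prop}

\begin{proof}
After replacing $Q$ by a divisor we may assume that $\pi$ is non-trivial on each factor $\SL_2(\mathbb F_p)$. Then $\dim\pi\ge\prod_{p\mid Q}(p-1)/2\ge Q^{4/5}$. Put $\nu:=\check\rho*\rho$, where $\check\rho(g):=\rho(g^{-1})$, and
\[
l(Q):=\Big\lfloor\frac{\log Q}{10^4\log D}\Big\rfloor,\qquad\eps:=10^{-5}\xi .
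\]
We first show that the reduction of $\nu^{(k)}$ satisfies \eqref{eq:nonconc} for all $k\ge l(Q)$.

By Dickson's classification, a proper subgroup of $\SL_2(\mathbb F_p)$ either has a metabelian subgroup of index at most two, or is a central extension of $A_4$, $S_4$ or $A_5$ with exponent dividing $120$. In both cases it satisfies the law
\begin{equation}\label{eq:law}
\big[[g^{120},h^{120}],[g^{120},h^{-120}]\big]=1 .
\end{equation}
The left hand side is a non-trivial word of length at most $1920$.

Let $H$ be a proper subgroup of $G$, and let $Q_1$ be the product of the primes $p\mid Q$ for which $H$ does not project onto $\SL_2(\mathbb F_p)$. For each remaining prime $p$, the group $\mathrm{PSL}_2(\mathbb F_p)$ is a composition factor of $H$ but of no subgroup of the product of the other factors. Hence $H$ contains $\SL_2(\mathbb F_p)$. It follows that $Q_1>1$ and $[G:H]\le Q_1^3$.

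Let $H'$ be the intersection of the preimage of $H$ with $[\Gamma,\Gamma]$, which is a free group of index $12$ in $\Gamma$. Put $l:=l(Q_1)$. If $g,h\in H'$ lie in the support of $\nu^{(2l)}$, then the left hand side of \eqref{eq:law} is congruent to the identity modulo $Q_1$ and has norm at most $D^{7680l}\le Q_1^{4/5}$. So it equals the identity, and therefore $g$ and $h$ commute. All these elements thus lie in one cyclic group $Z$. Since $Z$ is amenable, $\ell^2(\Gamma/Z)$ is weakly contained in $\lambda$. By the symmetry of $\nu$ we get for every $g\in\Gamma$
\[
\nu^{(l)}(gH')^2\le\nu^{(2l)}(H')\le\nu^{(2l)}(Z)\le\|\lambda(\nu)\|^{2l}\le D^{-4\xi l}.
\]
As $l\ge\log Q_1/(2\cdot10^4\log D)$, each coset of $H$ has $\nu^{(l)}$-measure at most $12Q_1^{-10\eps}<[G:H]^{-\eps}$. Further convolution preserves this bound, which proves the claim.

Taking $H$ trivial gives $\|\nu^{(k)}\|_2\le|G|^{-\eps/2}$ on $G$ for $k\ge l(Q)$. By flattening, each doubling of $k$ reduces this norm by a factor $|G|^{-\eps\delta/4}$, until it is at most $|G|^{-2/5}$. This happens for $k=2^Jl(Q)$, with $J$ depending only on $\xi$. Plancherel's formula now gives
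\[
Q^{4/5}\|\pi(\rho)\|^{4k}\le|G|\,\|\nu^{(k)}\|_2^2\le Q^{3/5},
\]
and the proposition follows with $\kappa=500\cdot2^{-J}$.
\end{proof}

\begin{lem}\label{lem:words}
For every $b\in(0,1)$ there are $\kappa,\eta>0$ such that the following holds for all large even $r$. A probability vector $\rho$ on $\N^r$ is $\kappa$-expanding provided that each $w$ in its support satisfies
\begin{equation}\label{eq:words}
\rho(w)\le e^{-br},\qquad2q(w)\le e^{r/b},\qquad\max_iw_i\le e^{\eta r}.
\end{equation}
\end{lem}

\begin{proof}
Regard $\rho$ as a measure on $\Gamma$ by means of $M$. Then $\|\rho\|_2\le e^{-br/2}$. Since $M(a,a')=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\a'&1\end{smallmatrix}\right)$, the word lengths in its support are at most $re^{\eta r}$. With $\eta:=b/(8C_0)$, Haagerup's inequality gives $\|\lambda(\rho)\|\le e^{-br/4}$ for large $r$. Apply Proposition \ref{prop:gap} with $D=e^{r/b}$ and $\xi=b^2/4$. This gives \eqref{eq:exp}, because the constants are the only invariant functions on $V$.
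\end{proof}

\subsection{Measures of positive entropy}

It is essential in the next lemma that $\kappa$ does not depend on $\eps$.

\begin{lem}\label{lem:compare}
Let $\mu$ be as in Theorem \ref{thm:EK}(a). There is $\kappa>0$ such that for every $\eps>0$ and all large even $r$ there is a $\kappa$-expanding $\sigma$ on $\N^r$ for which the set
\[
Y:=\{x:\mu[a_1,\dots,a_{mr}]\le e^{\eps mr}\sigma^m(a_1,\dots,a_{mr})\text{ for all large }m\}
\]
satisfies $\mu(\bigcup_{0\le j<r}T^{-j}Y)=1$.
\end{lem}

\begin{proof}
Put $\mu_r(w):=\mu[w]$ for $w\in\N^r$. The Shannon entropy $H(\mu_1)$ is at most $\int\log(a_1(a_1+1))\,d\mu<\infty$, and $H(\mu_r)/r$ tends to the entropy $h$ of $\mu$. Choose $b\in(0,1)$ with $2b<h$ and $1/b>\int\log(2a_1)\,d\mu$, and let $\kappa_1,\eta$ be given by Lemma \ref{lem:words}. Let $W$ be the set of words in $\N^r$ which satisfy $\mu_r(w)\le e^{-2br}$ and the last two conditions in \eqref{eq:words}. The theorems of Shannon--McMillan--Breiman and Birkhoff give $\mu_r(W)\to1$. So for large $r$ the normalised restriction $\rho$ of $\mu_r$ to $W$ is $\kappa_1$-expanding, and
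\[
\sigma:=(1-e^{-r})\rho+e^{-r}\mu_r
\]
is $\kappa$-expanding with $\kappa:=\min\{\kappa_1,1\}/2$.

We have $\sigma\ge\mu_r$ on $W$ and $\sigma=e^{-r}\mu_r$ elsewhere. Hence the function $\varphi:=-\log\sigma(a_1,\dots,a_r)$ satisfies
\[
\int\varphi\,d\mu\le H(\mu_r)+r(1-\mu_r(W))\le(h+\eps/2)r
\]
for large $r$. For almost every $x$ the $r$ limits $\lim_m m^{-1}\sum_{k<m}\varphi(T^{j+kr}x)$, $0\le j<r$, exist and have average $\int\varphi\,d\mu$. One of them is therefore at most $(h+\eps/2)r$. For this $j$, the Shannon--McMillan--Breiman theorem shows that $T^jx\in Y$.
\end{proof}

We shall use the lemma through the following consequence of the Borel--Cantelli lemma. Suppose that $E_k\subset\N^{m_kr}$, $m_k\to\infty$, and
\begin{equation}\label{eq:BC}
\sum_ke^{\eps m_kr}\sigma^{m_k}(E_k)<\infty .
\end{equation}
Then $\mu$-almost every point of $Y$ begins with a word from $E_k$ for only finitely many~$k$.

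\begin{proof}[Proof of Proposition \ref{prop:zero}]
Suppose that such a measure $\mu$ has positive entropy. Apply Lemma \ref{lem:compare} with $\eps=\kappa/2$ and with $r$ so large that $2e^{-\kappa r/2}<1$. Let $z$ be as in \eqref{eq:exp}.

Since $x\in\mathcal S$, there is a square-free $Q$ such that $q_n(x)$ eventually lies in a set of at most $e^{-2\kappa r}Q/(2\,z!)$ classes modulo $Q$. Let $\mathcal P$ be the set of prime factors of $Q$ greater than $z$, and $Q'$ their product. Modulo $Q'$ we obtain at most $e^{-2\kappa r}Q'/2$ classes. The vectors in $V_{\mathcal P}$ with a given first coordinate have measure at most $\prod_{p\in\mathcal P}p/(p^2-1)\le2/Q'$. So $(q_n,q_{n-1})$ eventually lies in a set $B\subset V$ of measure at most $e^{-2\kappa r}$. By \eqref{eq:exp}, the operator $1_BP$ has norm at most $2e^{-\kappa r}$ on $L^2(V)$.

Let $E_m$ be the set of words of length $mr$ which occur infinitely often in $x$. By \eqref{eq:cocycle}, each of them drives a path in $V$ which stays in $B$. Hence
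\[
\sigma^m(E_m)\le\sum_{v\in V}\big((1_BP)^m1\big)(v)\le|V|\,(2e^{-\kappa r})^m,
\]
and \eqref{eq:BC} holds. It follows that $\mu(Y\cap\Omega(x))=0$. This contradicts $\mu(Y)>0$.
\end{proof}

\section{The Erd\H{o}s--Kac law}

In this section $\mathcal P$ is the set of primes in $(z,y]$, and $(v_j)_{j\ge0}$ is the Markov chain on $V$ with operator $P$. Thus $v_{j+1}=v_jM(w^{(j)})$, where the blocks $w^{(j)}$ are independent with law $\sigma$. The starting point $v_0$ is arbitrary and fixed.

\subsection{Functions of low degree}

A function on $V$ has \emph{degree at most $d$} if it is a sum of functions each depending on at most $d$ of the primes. The space of these functions is invariant under $\Gamma$, and hence under $P$. It has dimension at most $(\sum_{p\in\mathcal P}p^2)^d\le y^{3d}$. By transitivity, its reproducing kernel is constant on the diagonal and equals the dimension there. So every $\chi$ of degree at most $d$ satisfies
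\begin{equation}\label{eq:sup}
\|\chi\|_\infty\le y^{2d}\|\chi\|_2 .
\end{equation}

\begin{prop}\label{prop:cascade}
For $\theta\in(0,1)$ and $A\ge1$ there is $\tau>0$ with the following property. Let $d\in\N$ and $\delta>0$, let $m$ be large in terms of $\theta,A,d,\delta$, and let $\log y\le m^\theta$. Suppose that $P$ has norm at most $e^{-K}$ on the functions of mean zero in $L^2(V)$, where $K\ge1$. Let $\psi\ge0$ have degree at most $d$ and satisfy
\begin{equation}\label{eq:hyp}
\int\psi\le e^{-K/A},\qquad\|\psi\|_s\le(2s)^{AK}\quad(s\ge1).
\end{equation}
Then
\[
\mathbb P\big(\#\{0\le j<m:\psi(v_j)\ge1\}\ge\delta m\big)\le8^me^{-\tau\delta Km/12}.
\]
\end{prop}

\begin{proof}
We construct a sequence of exceptional sets, the last of which is empty, such that each is unlikely to be reached from outside the next. Choose an integer $b\ge32+8A$ with $\theta\log b<\log(b/2)$. Put $\tau:=1/(Ab)$ and $\ell_i:=b^{i+1}$. Starting from $\psi_0:=\psi$, define
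\[
\chi_i:=e^{\tau K\ell_i}\Big(P^{\ell_i}\psi_i-\int\psi_i\Big),\qquad\psi_{i+1}:=\chi_i^2,\qquad B_i:=\{\psi_i\ge1\}.
\]
The functions $\psi_i$ and $\chi_i$ have degree at most $2^id$.

Since $P$ is a contraction, $\|\psi_{i+1}\|_s\le(e^{2K\ell_i}\|\psi_i\|_{2s})^2$. Iterating this and using \eqref{eq:hyp}, we find
\[
\log\|\psi_i\|_2\le2K\sum_{k<i}2^{i-k}\ell_k+2^iAK\log2^{i+2}\le\frac{8+2A}{b}K\ell_i\le\frac{K\ell_i}4 .
\]
The spectral gap now gives
\begin{equation}\label{eq:chi}
\|\chi_i\|_2\le e^{(\tau-1+1/4)K\ell_i}\le e^{-K\ell_i/2}.
\end{equation}
In particular $\int\psi_{i+1}\le e^{-K\ell_i}$. Together with \eqref{eq:hyp} this shows that $\int\psi_i\le e^{-\tau K\ell_i}$ for every $i\ge0$. If $v\notin B_{i+1}$, then $|\chi_i(v)|<1$, and hence
\begin{equation}\label{eq:jump}
P^{\ell_i}1_{B_i}(v)\le P^{\ell_i}\psi_i(v)\le2e^{-\tau K\ell_i}.
\end{equation}

Let $J$ be the least integer with $(b/2)^J>2dm^\theta$. By \eqref{eq:sup} and \eqref{eq:chi} we have $\|\chi_{J-1}\|_\infty<1$, so $B_J$ is empty. Put $s_i:=\ell_0+\dots+\ell_{i-1}$, so that $s_i\le\ell_i$. The choice of $b$ gives $s_J=o(m)$, and we may assume that $s_J\le\delta m/2$.

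Call an interval $[k,k+\ell_i]\subset[0,m]$ with integer endpoints and $i<J$ a \emph{jump} if $v_k\notin B_{i+1}$ and $v_{k+\ell_i}\in B_i$. Suppose that $v_j\in B_0$ and $s_J\le j<m$. Since $B_J$ is empty, there is a least $i<J$ with $v_{j-s_{i+1}}\notin B_{i+1}$. Then $[j-s_{i+1},j-s_i]$ is a jump, and its distance from $j$ is at most its length.

Going through the jumps in order of decreasing length, select each one whose interior is disjoint from those already selected. Every $j$ as above lies within distance $2\ell$ of a selected jump of some length $\ell$. At most $6\ell$ integers are that close to such a jump. So on the event in the proposition the selected jumps have total length at least $\delta m/12$.

A family of intervals with disjoint interiors is determined by its sets of left and right endpoints, so there are at most $4^m$ possible families. Fix one of total length at least $\delta m/12$. By \eqref{eq:jump} and the Markov property, the probability that all its members are jumps is at most $2^me^{-\tau K\delta m/12}$. Summing over the families completes the proof.
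\end{proof}

\subsection{Large deviations}

Let $v\in\N\times(\N\cup\{0\})$ be primitive and let $w\in\N^n$. We denote by $\Delta(v,w,y)$ the uniform distance between $\Phi$ and the empirical distribution function of the numbers
\begin{equation}\label{eq:normalised}
\frac{\omega(vu_i(w),y)-\log\log y}{\sqrt{\log\log y}},\qquad1\le i\le n .
\end{equation}

\begin{prop}\label{prop:LD}
For $\kappa>0$ and $\theta,\delta\in(0,1)$ there are $c>0$ and $r_0$ with the following property. If $r\ge r_0$ and $\sigma$ is $\kappa$-expanding on $\N^r$, then for all sufficiently large $m$ and $y$ with $\log y\le m^\theta$, and for all $v$,
\[
\sigma^m\{w\in\N^{mr}:\Delta(v,w,y)>5\delta\}\le e^{-cmr}.
\]
\end{prop}

\begin{proof}
Choose a finite set $W\subset\N^r$ with $\sigma(W)\ge1-e^{-r}$. Increase the number $z$ in \eqref{eq:exp} so that $z>q(w)$ for all $w\in W$. Put
\[
\Lambda:=\sum_{p\in\mathcal P}\frac1{p+1},\qquad X(q):=\Lambda^{-1/2}\sum_{p\in\mathcal P}\Big(1_{p\mid q}-\frac1{p+1}\Big).
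\]
Let $\gamma$ be the standard normal law and let $I$ be a half-line. We shall show that
\begin{equation}\label{eq:halfline}
\sigma^m\big\{w:\#\{i\le mr:X(vu_i(w))\in I\}>(\gamma(I)+3\delta)mr\big\}\le e^{-c'mr},
\end{equation}
where $c'>0$ and the required lower bound for $r$ depend only on $\kappa,\theta,\delta,I$.

This implies the proposition. Indeed, divide $\R$ into finitely many intervals of $\gamma$-measure at most $\delta$, and apply \eqref{eq:halfline} to the two complementary half-lines at each division point. Outside the exceptional events, the empirical distribution function of the $X(vu_i(w))$ is within $4\delta$ of $\Phi$. Since $\Lambda=\log\log y+O_z(1)$, passing to the numbers \eqref{eq:normalised} costs at most a further $\delta$ when $y$ is large.

\emph{The test function.} As $\gamma$ is determined by its moments, the Chebyshev--Markov--Stieltjes construction \cite[Chapters I and II]{Fr} gives a polynomial $R\ge1_I$ with $\int R\,d\gamma\le\gamma(I)+\delta/2$. Let $k\ge1$ bound its degree. Put $t:=\delta/4$ and $c_1:=\delta^2/40$. For $w\in W$ write $X_i(v):=X(vu_i(w))$, now regarded as a function of $v\in V$, and define
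\[
F_w:=(1+t)^{-(\gamma(I)+\delta)r}\prod_{i=1}^r\big(1+tR(X_i)\big),\qquad\psi:=e^{c_1r}\sum_{w\in W}\sigma(w)F_w .
\]
Then $\psi\ge0$ has degree at most $kr$. Moreover $F_w(v)\ge1$ whenever more than $(\gamma(I)+\delta)r$ of the $X_i(v)$ lie in $I$.

\emph{Its moments.} Fix $w\in W$. For $p\in\mathcal P$ the $r$ events $p\mid vu_i(w)$ have probability $1/(p+1)$ each, and they are disjoint by \eqref{eq:det}. For any choice of signs, $\sum_i\pm X_i$ is therefore a sum over $p$ of independent centred variables. These are bounded by $2\Lambda^{-1/2}\le1$, and their total variance is at most $r$. Hence $\int\exp(\sum_i\pm X_i)\le e^r$, and so
\begin{equation}\label{eq:expmoment}
\int\exp\Big(\sum_{i=1}^r|X_i|\Big)\le(2e)^r .
\end{equation}
For $s\ge1$ we have $1+tR(u)\le Cs^ke^{|u|/s}$, with $C$ depending only on $R$. It follows that $\|F_w\|_s\le(2eCs^k)^r$. Consequently $\|\psi\|_s\le(2s)^{A_1r}$, with $A_1$ depending only on $R$.

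As $y\to\infty$, the covariance matrix of $(X_1,\dots,X_r)$ tends to the identity. By the central limit theorem this vector converges in law to a vector of independent standard normal variables. The bound \eqref{eq:expmoment} gives uniform integrability, so
\[
\lim_{y\to\infty}\int F_w\le\exp\Big(rt\big(\gamma(I)+\tfrac\delta2\big)-r\big(t-\tfrac{t^2}2\big)(\gamma(I)+\delta)\Big)\le e^{-\delta^2r/16}.
\]
Since $W$ is finite, $\int\psi\le e^{-c_1r}$ for large $y$. Thus \eqref{eq:hyp} holds with $K=\kappa r$ and $A=\max\{1,\kappa/c_1,A_1/\kappa\}$. Note that $A$ is independent of $r$ and $\sigma$.

\emph{Conclusion.} Start the chain at $v$. Call the block $w^{(j)}$ \emph{overfull} if more than $(\gamma(I)+\delta)r$ of the numbers $X(v_ju_i(w^{(j)}))$ lie in $I$. If $\psi(v_j)<1$, then by Markov's inequality the conditional probability of this is at most $e^{-c_1r}+e^{-r}\le2e^{-c_1r}$.

On the event in \eqref{eq:halfline} at least $2\delta m$ blocks are overfull. So either $\psi(v_j)\ge1$ for at least $\delta m$ indices $j$, or at least $\delta m$ blocks are overfull although $\psi(v_j)<1$. By Proposition \ref{prop:cascade} and a union bound, the total probability is at most
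\[
8^me^{-\tau\delta\kappa rm/12}+4^me^{-c_1\delta rm}.
\]
For large $r$ this gives \eqref{eq:halfline} with $c'=\frac\delta2\min\{\tau\kappa/12,c_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EK}(a)]
Let $\kappa$ be given by Lemma \ref{lem:compare}. Fix $\delta\in(0,1)$ and $\theta'\in(\theta,1)$, and take $c$ and $r_0$ from Proposition \ref{prop:LD} for $\kappa,\theta',\delta$. Then apply Lemma \ref{lem:compare} with $\eps=c/2$ and some $r\ge r_0$. For $m=\lfloor N/r\rfloor$ put
\begin{equation}\label{eq:EN}
E_N(v):=\{w\in\N^{mr}:\Delta(v,w,y_N)>5\delta\}.
\end{equation}
Since $\log y_N\le m^{\theta'}$ for large $N$, these sets satisfy \eqref{eq:BC} for each of the countably many $v$. So for almost every $x$ there is $j<r$ such that, for every $v$, the point $T^jx$ begins with a word from $E_N(v)$ for only finitely many $N$.

Take $v=(q_j(x),q_{j-1}(x))$. By \eqref{eq:cocycle}, the integers $vu_i(w)$ are then $q_{j+1},\dots,q_{j+mr}$. This list differs from $q_1,\dots,q_N$ in $O(r)$ terms. Hence $\limsup_N\Delta_N(x)\le5\delta$, and $\delta$ was arbitrary.
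\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HR}]
Take $y_N=\exp(N^\theta)$ with $\theta>1-\eps$. Almost surely $\omega(q_n)\ge(\theta-o(1))\log N$ for all but $o(N)$ indices $n\le N$. On the other hand $\log\log q_n\le\log N+O(1)$ for $n\le N$, by \eqref{eq:basic} and Birkhoff's theorem.
\end{proof}

\section{Multifractal analysis}

We first prove the upper bounds in Theorems \ref{thm:EK}(b) and \ref{thm:spectrum} by covering arguments. The lower bounds come from two Cantor constructions, one for the level sets and one for the set $\mathcal A$.

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:EK}(b)]
By \cite[Sections 2 and 3]{JK}, for $\alpha\in(0,1)$ there are real numbers $t,\beta$ with $t+\beta>1/2$ and $f(\alpha)=t+\beta\alpha>0$, and an invariant Gibbs measure $\mu$ with
\[
\mu[w]\asymp q(w)^{-2t}\prod_iw_i^{-2\beta}
\]
uniformly over all words. In particular $C^{-1}\le\mu[ww']/(\mu[w]\mu[w'])\le C$ for a constant $C$.

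We claim that $\sigma:=(\mu[w])_{w\in\N^r}$ is $\kappa$-expanding for all large even $r$, with $\kappa$ independent of $r$. The digits $1$ and $2$ both have conditional probabilities bounded away from zero, so $\max_w\sigma(w)$ decays exponentially in $r$. For $0<\xi<2(t+\beta)-1$ we have $\int a_1^\xi\,d\mu<\infty$, and hence $\int q_r^\xi\,d\mu\le e^{O(r)}$. For small $b$, Markov's inequality shows that the last two conditions in \eqref{eq:words} fail only on a set of exponentially small $\sigma$-measure. Lemma \ref{lem:words}, applied to the normalised restriction of $\sigma$ to the complement, proves the claim.

Take $c$ from Proposition \ref{prop:LD} as in the proof of part (a), with $c<f(\alpha)$, and fix a large even $r$ with $C\le e^{cr/2}$. For large $N$, the cylinders of the words in the set $E_N((1,0))$ from \eqref{eq:EN} then have total $\mu$-measure at most $e^{-cmr/2}$.

Put $s:=f(\alpha)-c(1-\alpha)/16$. For $x\in\F_\alpha$ we have $\mu[a_1,\dots,a_n]=q_n^{-2f(\alpha)+o(1)}$. So by Fact \ref{fact1} every sufficiently long initial word $w\in\N^n$ of $x$ satisfies
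\begin{equation}\label{eq:gibbscover}
q(w)^{-2s}\le e^{cn/4}\mu[w].
\end{equation}
If also $\limsup_N\Delta_N(x)>5\delta$, then for infinitely many $N$ the point $x$ begins with a word in $E_N((1,0))$ satisfying \eqref{eq:gibbscover}. For each large $N$, the sum of $q(w)^{-2s}$ over these words is at most $e^{-cmr/4}$, which is summable in $N$. So the set of such $x$ has dimension at most $s<f(\alpha)$.
\end{proof}

In the next lemma only the large digits contribute to the dimension.

\begin{lem}\label{lem:upper}
Let $\eps>0$ and $\eta\in[0,1]$, and let $L\in\N$ satisfy $\sum_{a\ge L}a^{-1-\eps}\le1$. Consider the set of $x\in\mathcal S$ for which $n^{-1}\log q_n$ is bounded and
\begin{equation}\label{eq:large}
\prod_{i\le n,\ a_i\ge L}a_i\le q_n^{\eta}
\end{equation}
for all large $n$. Its Hausdorff dimension is at most $s:=(1+\eps)\eta/2+3\eps$.
\end{lem}

\begin{proof}
Let $x$ belong to this set. By \eqref{eq:basic} the averages of $\log a_i$ are bounded, so the measures $n^{-1}\sum_{i<n}\delta_{T^ix}$ form a tight family on $\I\cong\N^\N$. Let $\mu$ be a weak limit point. It is invariant, is carried by $\Omega(x)$, and integrates $\log a_1$. By Proposition \ref{prop:zero} and the ergodic decomposition, the process $b_i:=\min\{a_i,L\}$ has entropy zero under $\mu$. Hence there are $r\in\N$ and a strictly positive rational probability vector $\rho$ on $\{1,\dots,L\}^r$ with $-\int\log\rho(b_1,\dots,b_r)\,d\mu<\eps r$. There are countably many pairs $(r,\rho)$, so it suffices to treat the points $x$ belonging to one of them.

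The integrand is bounded and continuous. So for infinitely many $n$ the truncated digits of $x$ satisfy
\[
-\sum_{i=0}^{n-r}\log\rho(b_{i+1},\dots,b_{i+r})<\eps rn .
\]
The part of this sum over some residue class of $i$ modulo $r$ is less than $\eps n$. Apart from fewer than $r$ letters at each end, $(b_1,\dots,b_n)$ thus consists of blocks of length $r$ whose $\rho$-weights have product at least $e^{-\eps n}$. The set $D_n$ of such words has at most $rL^{2r}e^{\eps n}$ elements.

For a word $w\in\N^n$ satisfying \eqref{eq:large} we have
\[
q(w)^{-2s}\le2^{-3\eps(n-1)}\prod_{i:\,w_i\ge L}w_i^{-1-\eps}.
\]
By the choice of $L$, the sum of the last product over all $w$ with a given truncation is at most $1$. So the sum of $q(w)^{-2s}$ over the words which satisfy \eqref{eq:large} and have truncation in $D_n$ is at most $rL^{2r}e^{\eps n}2^{-3\eps(n-1)}$. This is summable in $n$, and each point under consideration lies in infinitely many of the corresponding cylinders.
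\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:spectrum}]
For $\eta=1$ the condition \eqref{eq:large} always holds. Letting $\eps\to0$ and using Fact \ref{fact2}, we obtain $\dim_H\mathcal S\le1/2$. By Fact \ref{fact3} the same bound holds for $\mathcal A$. For $\alpha<1$, Fact \ref{fact1} shows that Lemma \ref{lem:upper} applies to $\mathcal S\cap\F_\alpha$ with any $\eta\in(\alpha,1]$, which gives the bound $\alpha/2$. Finally, the points of $\mathcal S$ with all digits less than $L$ satisfy \eqref{eq:large} with $\eta=0$. Taking the union over large $L$ and then letting $\eps\to0$ gives $\dim_H(\mathcal S\cap\mathcal B)=0$.
\end{proof}

\subsection{Lower bound}

We use the mass distribution principle in the following form. Suppose that a Cantor set $E\subset\I$ is built in stages. At stage $k$, each word obtained so far is extended by one of exactly $n_k$ blocks, whose common length depends only on $k$. If all cylinders of stage $k$ have diameter at least $d_k$, where $d_k\searrow0$, then
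\begin{equation}\label{eq:mass}
\dim_HE\ge\liminf_{k\to\infty}\frac{\log(n_1\cdots n_k)}{-\log d_{k+1}}.
\end{equation}
Indeed, give the cylinders of each stage equal mass, and note that an interval with length in $[d_{k+1},d_k)$ meets at most two cylinders of stage $k$.

\begin{prop}\label{prop:lower}
For $\alpha\in(0,1]$ we have $\dim_H(\mathcal S\cap\F_\alpha)\ge\alpha/2$.
\end{prop}

\begin{proof}
Let $p_1<p_2<\dots$ be the primes congruent to $\pm1$ modulo $5$. For each such $p$ fix $\xi_p\in\mathbb F_p$ with $\xi_p^2=\xi_p+1$. Call a primitive vector $(q,q')$ \emph{$p$-adapted} if $q\equiv\xi_pq'\pmod p$. In this case $p\nmid q$, and appending a digit congruent to $1$ modulo $p$ gives another $p$-adapted vector. Any primitive vector becomes $p$-adapted after two digits $a,a'$ in suitable classes modulo $p$: choose $a$ with $aq+q'\not\equiv0$, and then $a'$ with $a'(aq+q')+q\equiv\xi_p(aq+q')$.

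Let $\phi$ be the golden mean and define $c\ge0$ by $\alpha=2/(2+c\log\phi)$. Let $Q_k$ be the largest of the products $p_1\cdots p_j$, $j\ge0$, not exceeding $k$. At stage $k$ we append two digits $a,a'\in(e^k,2e^k]$ followed by $\lfloor ck\rfloor$ ones. For $p\mid Q_k$ we require $a\equiv a'\equiv1\pmod p$ if the current vector $(q_n,q_{n-1})$ is $p$-adapted, and otherwise we prescribe the classes found above. By the Chinese remainder theorem we can take $n_k=\lfloor e^k/Q_k\rfloor^2$ blocks.

For $x$ in the resulting set $E$, each $p_j$ divides only finitely many $q_n(x)$. Since $\prod_j(1-1/p_j)=0$, we have $E\subset\mathcal S$. The words $w$ of stage $k$ satisfy, uniformly,
\[
\log\prod_iw_i=k^2+O(k),\qquad\log q(w)=(2+c\log\phi)\frac{k^2}2+O(k)=\frac{k^2}\alpha+O(k).
\]
Both quantities are monotone along the expansion, so $E\subset\F_\alpha$. As $\log(n_1\cdots n_k)\sim k^2$, the bound \eqref{eq:mass} gives $\dim_HE\ge\alpha/2$.
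\end{proof}

\subsection{The boundary point}

It remains to show that the dimension $1/2$ at $\alpha=1$ is attained by numbers with almost prime denominators. We use the following case of the fundamental lemma of the sieve \cite[Chapter 2]{HR}. There is an absolute constant $c>0$ such that, for all large $L$ and all coprime integers $q,q'$, at least $cL/\log L$ integers $a\in(L,2L]$ make $aq+q'$ free of prime factors below $L^c$. The estimate is uniform in $q,q'$, because each prime excludes at most one residue class of $a$.

\begin{proof}[Proof of the remaining part of Theorem \ref{thm:spectrum}]
Fix $\eta>0$ and a large $k_0$, and put $L_k:=\exp((1+\eta)^{k+k_0})$. At stage $k$ append a single digit $a_k\in(L_k,2L_k]$ for which $q_k=a_kq_{k-1}+q_{k-2}$ has no prime factor below $L_k^c$. We can take $n_k=\lceil cL_k/\log L_k\rceil$ such digits.

Let $S_k:=\sum_{i\le k}\log L_i$. On the resulting set $E$ we have $\log q_k=S_k+O(k)=O_\eta(\log L_k)$ by \eqref{eq:basic}. Hence $q_k$ has $O_\eta(1)$ prime factors, even when these are counted with multiplicity, and $E\subset\mathcal A\cap\mathcal G$. Since $\log(n_1\cdots n_k)\sim S_k$ and $S_{k+1}/S_k\to1+\eta$, the bound \eqref{eq:mass} gives
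\[
\dim_H(\mathcal A\cap\mathcal G)\ge\frac1{2(1+\eta)}.
\]
Let $\eta\to0$. Together with Proposition \ref{prop:lower} and the upper bounds, this proves the theorem.
\end{proof}

\end{document}
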